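\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\newcommand{\heading}[1]{\par\vspace*{3ex}\noindent{\bf #1}\par\nopagebreak\vspace*{1ex}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large Long shadows without the theorems of Hecke and Gleason}
\vspace*{3ex}

\heading{Introduction.}

Let $L\subset\R^n$ be an integral unimodular lattice. The norm of $v\in L$
is $|v|^2=(v,v)$, and $w\in L$ is called \underline{characteristic} if $(v,w)$
has the parity of $|v|^2$ for every $v\in L$. The characteristic vectors
form a coset $w+2L$, and $L+w/2$ is the \underline{shadow} of~$L$.
Elkies showed in~\cite{E1} that only $\Z^n$ has no characteristic vector of
norm below~$n$. In~\cite{E2} he characterized, by their number of vectors
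of norm~2, the lattices that have none of norm below $n-8$.

The proof in~\cite{E2} rests on Hecke's theorem that the theta series of $L$
is a polynomial in those of $\Z$ and $E_8$ \cite[Ch.7, Thm.7]{SPLAG}.
The later treatments known to us, such as \cite{NV,Kom}, start from the same
theorem. Here we prove the main theorem of~\cite{E2} in full from Poisson
summation and the existence of a primitive for a holomorphic function on a
half-plane. Hecke's theorem is replaced by the one-line identity
(\ref{shift}) below. With it go the fundamental domain and the count of
zeros on which it depends. Nor do we need the lattice $E_8$, a product
formula, or the theorem of~\cite{E1}; and the congruence
$|w|^2\equiv n\bmod 8$ comes out of the same identity.

We then prove the companion theorem for self-dual codes by computing two
moments, in place of Gleason's theorem. This also answers the question on
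codes with which \cite{E2} ends.

\heading{Counting vectors in unimodular lattices}

Write $N_k$ for the number of vectors of norm $k$ in $L$, and $N'_k$ for the
number of characteristic vectors of norm~$k$. In particular $N'_k=0$ for $k<0$.

\vspace*{1ex}

{\bf Theorem 1} (Elkies \cite{E2}). {\sl
Suppose the integral unimodular lattice $L\subset\R^n$ has $N_1=0$. Then:

i) $N_2\geqslant 2n(23-n)$.

ii) $N_2=2n(23-n)$ if and only if $N'_k=0$ for all $k<n-8$.

iii) When these equivalent conditions hold, $N'_{n-8}=2^{n-11}n$.
}

\vspace*{1ex}

{\sl Proof\/}: For a function $P$ on the upper half-plane $H$, put
$P^*(t):=P(1-1/t)$. If $P(-1/t)=P(t)$ and $P(t+2)=P(t)+p$ for a constant~$p$,
then
\begin{equation}
P^*(t+1)=P\Bigl(\frac{t}{t+1}\Bigr)=P\Bigl(-1-\frac1t\Bigr)=P^*(t)-p.
\label{shift}
\end{equation}
Call a holomorphic function $f$ on $H$ \underline{invariant} if
$f(t+2)=f(-1/t)=f(t)$. By (\ref{shift}) with $p=0$, the function $f^*$ then has
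period~1. Thus $f$ and $f^*$ are holomorphic functions of $q:=e^{\pi it}$ on
$0<|q|<1$. We write $\Res$ for the residue at $q=0$, and claim that invariant
functions $f,g$ satisfy
\begin{equation}
\Res\, g^*\,df^*=-2\Res\, g\,df .
\label{res}
\end{equation}
Indeed, let $P$ be a primitive of $g\,df$ on~$H$. The difference
$P(-1/t)-P(t)$ has derivative zero and vanishes at $t=i$, so it is zero.
As $t$ moves to $t+2$, the point $q$ goes once around the origin, so
$P(t+2)-P(t)=p:=2\pi i\Res g\,df$. Likewise, since $P^*$ is a primitive of
$g^*df^*$, we have $P^*(t+2)-P^*(t)=2\pi i\Res g^*df^*$. By (\ref{shift}) this
last difference is $-2p$, which proves~(\ref{res}).

Our invariant functions will be quotients of theta series. With
$q^r:=e^{\pi irt}$ and $w$ characteristic, set
\[
\theta_L:=\sum_{v\in L}q^{|v|^2}=\sum_k N_k\,q^k,\qquad
\theta'_L:=\sum_{v\in L+w/2}q^{|v|^2}=\sum_k N'_k\,q^{k/4}.
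\]
Since $L$ is its own dual, Poisson summation \cite[Ch.VII, \S6]{Serre} for
a Gaussian reads
\[
\sum_{v\in L}e^{2\pi i(v,x)}e^{-\pi i|v|^2/t}
=(t/i)^{n/2}\sum_{v\in L+x}e^{\pi i|v|^2t}\qquad(x\in\R^n,\ t\in H),
\]
with the principal branch of the power. The cases $x=0$ and $x=w/2$ are
\begin{equation}
\theta_L(-1/t)=(t/i)^{n/2}\theta_L(t),\qquad
\theta_L(1-1/t)=(t/i)^{n/2}\theta'_L(t).
\label{poisson}
\end{equation}
For the lattice $\Z$ we use Jacobi's notation
\begin{gather*}
\theta_3:=\theta_\Z=1+2q+O(q^4),\qquad
\theta_4(t):=\theta_3(t+1)=1-2q+O(q^4),\\
\theta_2:=\theta'_\Z=2q^{1/4}\bigl(1+O(q^2)\bigr).
\end{gather*}
By their definitions and (\ref{poisson}), the substitutions $t\mapsto t+1$ and
$t\mapsto-1/t$ take the triple $(\theta_2,\theta_3,\theta_4)$ respectively to
\begin{equation}
(e^{\pi i/4}\theta_2,\ \theta_4,\ \theta_3)\qquad\text{and}\qquad
(t/i)^{1/2}\,(\theta_4,\ \theta_3,\ \theta_2).
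\label{jacobi}
\end{equation}
These three functions have no zeros in~$H$, for the following classical reason.
In $\theta_3\theta_4=\sum_{j,k}(-1)^kq^{j^2+k^2}$ the terms with $j+k$ odd
cancel on exchanging $j$ and~$k$. Putting $(j,k)=(r+s,r-s)$ in the others gives
$\theta_3(t)\theta_4(t)=\theta_4(2t)^2$. A zero of $\theta_4$ at $t$ would
therefore give zeros at $2t,4t,8t,\ldots$, whereas $\theta_4\to1$ as $q\to0$.
By (\ref{jacobi}), $\theta_2$ and $\theta_3$ have no zeros either.

It now follows from (\ref{poisson}) and (\ref{jacobi}) that the functions
\begin{equation}
\begin{aligned}
R&:=\theta_L/\theta_3^n=1-2nq+\bigl(N_2+2n(n+1)\bigr)q^2+\cdots,\\
h&:=16\,\theta_3^8/(\theta_2\theta_4)^4=q^{-1}+24+\cdots
\end{aligned}
\label{Rh}
\end{equation}
are invariant, and that
\begin{equation}
R^*=\theta'_L/\theta_2^n,\qquad
h^*=-16\,\theta_2^8/(\theta_3\theta_4)^4=-2^{12}q^2+\cdots.
\label{stars}
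\end{equation}
Because $R^*$ has period 1, we get $\theta'_L(t+1)=e^{\pi in/4}\theta'_L(t)$.
Comparing coefficients,
\begin{equation}
N'_k=0\quad\text{unless}\quad k\equiv n\bmod 8.
\label{mod8}
\end{equation}

For $m=1,2$, let $(\mathrm{C}_m)$ be the condition that $N'_k=0$ for all
$k<n-8m$. Under this condition $R^*$ is $2^{-n}N'_{n-8m}\,q^{-2m}$ plus higher
powers of~$q$. So $(h^*)^m dR^*$ has at most a simple pole, with residue
$-2m(-2^{12})^m\,2^{-n}N'_{n-8m}$, and (\ref{res}) becomes
\[
\Res\, h^m dR=(-1)^m\,m\,2^{12m-n}N'_{n-8m}.
\]
The left side can be read from (\ref{Rh}):
\[
\Res\, h\,dR=-2n,\qquad
\Res\, h^2dR=2\bigl(N_2+2n(n+1)\bigr)-48\cdot2n .
\]
Hence
\begin{align}
(\mathrm{C}_1)\ &\Longrightarrow\ N'_{n-8}=2^{n-11}n,\label{one}\\
(\mathrm{C}_2)\ &\Longrightarrow\ N_2-2n(23-n)=2^{24-n}N'_{n-16}.\label{two}
\end{align}

If $n\geqslant24$ then $2n(23-n)<0$, so (i) holds with strict inequality.
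If $n<24$ then $(\mathrm{C}_2)$ holds by (\ref{mod8}), and (\ref{two})
gives~(i). Equality in (i) thus forces $n<24$ and $N'_{n-16}=0$, and so
$(\mathrm{C}_1)$ by~(\ref{mod8}). Conversely, in any rank $(\mathrm{C}_1)$
implies both $(\mathrm{C}_2)$ and $N'_{n-16}=0$, so (\ref{two}) gives
equality. This proves (ii), and (iii) is~(\ref{one}).~~$\Box$

\vspace*{1ex}

As a check, (\ref{one}) and (\ref{two}) give $N'_0=1$, $N_2=240$ for $E_8$, and
(\ref{two}) gives $N_2=224+256=480$ for the even lattices of rank~16.
The explicit list in \cite{E2} of the fourteen lattices satisfying (ii) is
obtained from Theorem~1 and the tables of~\cite{SPLAG}; we have nothing to
add to that step.

The ingredients above have a history. Formulas (\ref{one}) and (\ref{two}) are
those of~\cite{E2}. The quotient $R$, and the derivation of (\ref{mod8}) from a
relation between fractional linear maps, come from~\cite{E1}, where $R$ is
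then treated by the maximum principle on a fundamental domain. The function
$h$ is $\theta_3^8/\Delta_8$ in the notation of~\cite{SPLAG}. Identity
(\ref{res}) is the residue theorem for the modular curve of the group generated
by $t\mapsto t+2$ and $t\mapsto-1/t$, proved without constructing the curve.
Residues of forms of weight~2 were used to relate Fourier coefficients by
Siegel~\cite{Siegel} and Borcherds~\cite{Bor}, and contour integrals for this
same group underlie~\cite{RV}. Finally $m^{-1}\Res h^mdR$ is the
B\"urmann--Lagrange expression for the coefficient of $h^{-m}$ in~$R$.
Such expressions are used in \cite{MOS,Rains} after a structure theorem has
supplied a polynomial. What we add is the observation that (\ref{shift}) ties
these residues to the shadow directly, so that one never needs to know that
$R$ is a polynomial in~$1/h$.

\heading{Counting words in self-dual binary codes}

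Let $F=\Z/2\Z$, and let $C\subset F^n$ be a \underline{self-dual} code, that is,
a subspace equal to its orthogonal complement for $(x,y)=\sum x_jy_j$.
Then $n$ is even and $|C|=2^{n/2}$. The weight $\wt(x)$ is the number of nonzero
coordinates of~$x$. All weights in $C$ are even, so $C$ contains the all-ones
word. From
\begin{equation}
\wt(x+y)\equiv\wt(x)+\wt(y)+2(x,y)\bmod4
\label{wt}
\end{equation}
we see that $\wt(c)/2\bmod2$ is linear on~$C$. The words $s$ with
$(s,c)\equiv\wt(c)/2\bmod 2$ for all $c\in C$ therefore form a coset $C'$
of~$C$, the \underline{shadow} of Conway and Sloane~\cite{CS}. Let $A_k$ and
$A'_k$ count the words of weight $k$ in $C$ and~$C'$.

\vspace*{1ex}

{\bf Theorem 1A} (Elkies \cite{E2}). {\sl
Suppose the self-dual code $C\subset F^n$ has $A_2=0$. Then:

i) $A_4\geqslant n(22-n)/8$.

ii) $A_4=n(22-n)/8$ if and only if $A'_k=0$ for all $k<(n-8)/2$.

iii) When these equivalent conditions hold, $A'_{(n-8)/2}=2^{(n-14)/2}n$.
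}

\vspace*{1ex}

{\sl Proof\/}: We apply the power moment method of Pless~\cite{Pless} to the
shadow. Let $\E$ denote the average over $s\in C'$, and put
\[
X(s):=\sum_{j=1}^n(-1)^{s_j}=n-2\wt(s).
\]
Adding the all-ones word to $s$ changes the sign of~$X$, so $X$ is
symmetrically distributed. It is also divisible by~8, by the usual Gauss sum:
by (\ref{wt}), the sum of $i^{\wt}$ over a coset $x+C$ is $2^{n/2}i^{\wt(x)}$
if $x\in C'$ and 0 otherwise, while the sum over $F^n$ is
$(1+i)^n=2^{n/2}i^{n/2}$. Thus $\wt(s)\equiv n/2\bmod4$ on~$C'$.

For $v\in F^n$, the average $\E(-1)^{(s,v)}$ is $(-1)^{\wt(v)/2}$ if $v\in C$
and 0 otherwise. Expand $X^2$ and $X^4$ as sums over ordered pairs and
quadruples of words of weight~1. There are $n$ pairs and $3n^2-2n$ quadruples
with sum zero, and each word of weight 4 is the sum of 24 quadruples.
Since $A_2=0$,
\begin{equation}
\E X^2=n,\qquad \E X^4=3n^2-2n+24A_4.
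\label{moments}
\end{equation}
Therefore
\[
\E\bigl[X^2(X^2-64)\bigr]=24\Bigl(A_4-\frac{n(22-n)}8\Bigr).
\]
On multiples of 8 the polynomial $X^2(X^2-64)$ is nonnegative, and it vanishes
just at $0,\pm8$. With the symmetry of $X$ this gives (i) and~(ii). When $X$
takes no other values, $n=\E X^2=64\cdot2A'_{(n-8)/2}/2^{n/2}$, which
is~(iii).~~$\Box$

\heading{What remains true beyond $n-8$?}

Let $\z$ be the code $\{00,11\}$. If a self-dual code contains a word of
weight~2, all its words are constant on the support of that word, so $\z$
splits off as a direct summand. Every self-dual code is thus
$C_0\oplus\z^r$, up to the order of the coordinates, with $C_0$ self-dual and
free of words of weight~2. Elkies~\cite{E2} asks whether the length of $C_0$
is bounded in terms of $k$ when the shadow has minimal weight at least
$(n-8k)/2$. He asks the same about the rank of $L_0$, for lattices
$L_0\oplus\Z^r$ with $N_1(L_0)=0$ and no characteristic vector of norm below
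$n-8k$. Gaulter~\cite{Gau} proved this for lattices, and hence for codes, when
$k=2,3$. Bennett and Fridberg~\cite{BF} treat both questions as open in
general. For codes, (\ref{moments}) settles every~$k$.

\vspace*{1ex}

{\bf Theorem 2.} {\sl
If the shadow of a self-dual code $C\subset F^n$ has minimal weight at least
$(n-8k)/2$, then $C\cong C_0\oplus\z^r$ with $C_0$ of length at most
$(64k^2+2)/3$.
}

\vspace*{1ex}

{\sl Proof\/}: The shadow of a direct sum is the product of the shadows, and
$X=0$ on the shadow $\{01,10\}$ of~$\z$. So the hypothesis, which by symmetry
says $|X|\leqslant8k$, passes from $C$ to~$C_0$. If $C_0$ has length $n_0$,
then (\ref{moments}) for $C_0$ gives
\[
3n_0^2-2n_0\leqslant\E X^4\leqslant64k^2\,\E X^2=64k^2n_0.\qquad\Box
\]

For $k=1$ the bound is 22, which the shorter Golay code attains~\cite{E2}.
The proof depends on the positivity of an average. The residues in (\ref{res})
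have no evident positivity of this kind, and we do not settle the question
for lattices.

\end{document}
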